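\documentclass[a4paper,11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\E}{\mathbb E}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dep}{depth}

\title{Piercing boxes beyond the halving bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cB$ be a finite family of axis-parallel boxes in $\mathbb R^d$ with packing number $\nu=2^L$. Repeated halving, combined with Zerbib's linear bound in the plane, pierces $\cB$ with $O\big(\nu\binom{\lfloor L\rfloor+d-2}{d-2}\big)$ points. We improve this bound by a factor $\big(1+\Omega(\log(2+d/L))\big)^{\min\{d,L\}}$, up to a polynomial in $d$ and $L$. The gain is a power of $\nu$ when $d$ has order $\log\nu$, and it is superpolynomial in $\nu$ when, for instance, $d$ has order $(\log\nu)^2$.

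For all $d$ and $\nu$, we also construct families showing that the new bound is optimal, apart from the implied constant and the polynomial factor.
\end{abstract}

\section{Introduction}
\noindent Logarithms are natural unless a base is shown. A \emph{box} in $\mathbb R^d$ is a product of $d$ closed bounded intervals, which may be single points. For a finite family $\cB$ of boxes, the \emph{piercing number} $\tau(\cB)$ is the least number of points needed to meet all its members. A \emph{packing} is a subfamily of pairwise disjoint boxes, and the \emph{packing number} $\nu(\cB)$ is the size of a largest packing. For integers $\nu,d\geq2$, let $f(\nu,d)$ be the largest value of $\tau(\cB)$ over families in $\mathbb R^d$ with $\nu(\cB)\leq\nu$. We write
\[
L=\log_2\nu,\qquad \Lambda=\log\Big(2+\frac dL\Big),\qquad K(\nu,d)=\nu\binom{\lfloor L\rfloor+d-2}{d-2}.
\]
Constants, including those implied by $O$, $\Omega$ and $\Theta$, are absolute unless they carry the subscript $d$.

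The known upper bounds on $f(\nu,d)$ rest on the halving argument of K\'arolyi~\cite{Kar}; see also \cite{FK,Ako}. One cuts by a hyperplane that leaves packing number at most $\nu/2$ on each side, and treats the boxes meeting the hyperplane as a family of dimension $d-1$. Starting from a new planar estimate, Rao, Eom and Kim~\cite[Theorem~1.1]{REK} proved in this way that
\[
f(\nu,d)=O\big(K(\nu,d)(\log\log\nu)(\log\log\log\nu)\big)
\]
for large $\nu$, uniformly in $d$. Zerbib~\cite{Zer} then showed that $f(\nu,2)=O(\nu)$. By the lifting lemma \cite[Lemma~2.3]{REK}, her theorem gives the \emph{halving bound}
\begin{equation}\label{eq:halving}
f(\nu,d)=O(K(\nu,d)),
\end{equation}
which is, to our knowledge, the best bound known so far. We show that halving is far from optimal when $d$ and $\nu$ both grow.

\begin{theorem}\label{thm:upper}
There are constants $c,C>0$ such that for all integers $\nu,d\geq2$,
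\[
f(\nu,d)\leq (dL)^C\,\frac{K(\nu,d)}{(1+c\Lambda)^{\min\{d,L\}}}.
\]
\end{theorem}

The method also gives explicit estimates (Corollary~\ref{cor:explicit}). For example, when $d=\lfloor\log_2\nu\rfloor$, the halving bound is $\nu^{3-o(1)}$, and we obtain $O(\nu^{2.86})$.

In the other direction, Tomon~\cite{Tom} proved $f(\nu,d)=\Omega_d\big(\nu(\log\nu/\log\log\nu)^{d-2}\big)$ for fixed $d$. Our second result matches Theorem~\ref{thm:upper} over the whole range of the parameters.

\begin{theorem}\label{thm:lower}
There is a constant $C>0$ such that for all integers $\nu,d\geq2$,
\[
f(\nu,d)\geq d^{-C}\,\frac{K(\nu,d)}{(1+C\Lambda)^{\min\{d,L\}}}.
\]
\end{theorem}

In a wide range the polynomial factors can be absorbed into the base.

\begin{corollary}\label{cor:main}
There is a constant $C$ such that for $\nu\geq C$ and $C\log\log\nu\leq d\leq\nu$,
\[
f(\nu,d)=\frac{K(\nu,d)}{(1+\Theta(\Lambda))^{\min\{d,L\}}}.
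\]
In particular, $f(\nu,d)^{1/L}=\Theta\Big(\dfrac{d}{L\log(2+d/L)}\Big)$ for $L\leq d\leq\nu$.
\end{corollary}

Below this range, \eqref{eq:halving} and Theorem~\ref{thm:lower} determine $f(\nu,d)$ up to a factor $2^{O(d)}$. For fixed $d$, therefore, the order $\nu(\log\nu)^{d-2}$ of the halving bound cannot be lowered.

\section{Preliminaries}
\subsection{Fractional piercing and standard estimates}
\noindent A \emph{fractional packing} of $\cB$ gives the boxes nonnegative weights so that those containing any one point have total weight at most $1$. By linear programming duality, the largest total weight of a fractional packing equals the fractional piercing number $\tau^*(\cB)$. Boxes in $\mathbb R^d$ have VC-dimension $2d$, so the $\varepsilon$-net theorem has the following consequence.

\begin{theorem}[\cite{HW,BEHW}]\label{thm:net}
Every nonempty finite family $\cB$ of boxes in $\mathbb R^d$ satisfies $\tau(\cB)=O\big(d\,\tau^*(\cB)\log(2\tau^*(\cB))\big)$.
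\end{theorem}

We also need the matrix Chernoff inequality.

\begin{theorem}[{\cite[Theorem~1.1]{Tro}}]\label{thm:chernoff}
Let $X_i$ be finitely many independent positive semidefinite $n\times n$ random matrices with $\|X_i\|\leq R$, and let $\mu=\|\sum_i\E X_i\|$. Then $\Pr\big(\|\sum_iX_i\|>(1+\varepsilon)\mu\big)\leq n\exp(-\varepsilon^2\mu/(3R))$ for $0<\varepsilon\leq1$.
\end{theorem}

Put $\overline K=\nu(1+d/L)^L(1+L/d)^d$. The expression $(a+b)^{a+b}/(a^ab^b)$ increases in $a$ and $b$, and for integers it lies between $\binom{a+b}a$ and $(a+b+1)\binom{a+b}a$. Hence
\begin{equation}\label{eq:Kbar}
K(\nu,d)\leq\overline K\leq(L+d+1)^4K(\nu,d).
\end{equation}

\subsection{A lemma for random intervals}
\noindent Let $p>1$. Consider a random interval $J=(a,b]\subseteq(0,1]$ with $a<b$ that takes finitely many values. We call it \emph{$p$-thick} if $\Pr(J\subseteq I)\leq|I|^p$ for every interval $I\subseteq[0,1]$. Define
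\[
\kappa_1(p)=-\log(1-2^{1-p})+\frac{p\log2}{2^{p-1}-1},\qquad
\kappa_2(p)=\frac1{p-1}+\frac1p,\qquad
\kappa_3(p)=\begin{cases}10\cdot2^{-p},&p\geq2,\\ \infty,&p<2,\end{cases}
\]
and $\kappa=\min\{\kappa_1,\kappa_2,\kappa_3\}$.

\begin{lemma}\label{lem:interval}
For every $p>1$ there is a measure $\lambda$ on $(0,1]$ of total mass at most $1$ such that every $p$-thick random interval $J$ satisfies $\E\log(1/\lambda(J))\leq\kappa(p)$.
\end{lemma}
\begin{proof}
We give one measure for each of the three bounds.

For $\kappa_1$, put $r=2^{1-p}$. For each $j\geq0$, give mass $(1-r)2^{-jp}$ to each of the $2^j$ odd multiples of $2^{-j-1}$ in $(0,1)$. The total mass is $1$. Let $j(J)$ be the least $j$ for which $J$ contains such a point. If $j(J)\geq j$, then $J$ lies in one of $2^j$ intervals of length $2^{-j}$, which has probability at most $r^j$. Thus $\E j(J)\leq r/(1-r)$, and the bound follows from $\lambda(J)\geq(1-r)2^{-j(J)p}$.

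For $\kappa_2$, take Lebesgue measure. If $n$ independent uniform points all miss $J$, then $J$ lies in one of the $n+1$ gaps they create. The length of each gap has density $n(1-t)^{n-1}$. Therefore
\[
\E\log\frac1{|J|}=\sum_{n\geq1}\frac{\E(1-|J|)^n}{n}\leq\int_0^1t^p\sum_{n\geq1}(n+1)(1-t)^{n-1}\,dt=\int_0^1(t^{p-2}+t^{p-1})\,dt=\kappa_2(p).
\]

For $\kappa_3$, let $p\geq2$ and put $\lambda((a,b])=F(b)-F(a)$, where $F(u)=1/(1+e^{-2p(2u-1)})$. With $Y=e^{p(2b-1)}$ and $Y'=e^{p(1-2a)}$ we have the identity
\[
\log\frac1{\lambda(J)}=\log(1+Y^{-2})+\log(1+Y'^{-2})-\log(1-e^{-4p|J|}).
\]
For $v\geq0$ we have $\Pr(b\leq v)\leq v^p\leq2^{-p}e^{p(2v-1)}$. Hence $\Pr(Y\leq y)\leq2^{-p}y$ for all $y>0$, and
\[
\E\log(1+Y^{-2})=\int_0^\infty\frac{2\Pr(Y\leq y)}{y(1+y^2)}\,dy\leq\pi2^{-p}.
\]
The same holds for $Y'$. For the last term, cut $[0,1]$ once at the even multiples of $t$ and once at the odd multiples. An interval of length at most $t$ lies in one of the resulting closed pieces, so $\Pr(|J|\leq t)\leq2(2t)^{p-1}$. This gives $\E e^{-u|J|}\leq2^p\Gamma(p)u^{1-p}$ for $u>0$, and
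\[
-\E\log(1-e^{-4p|J|})=\sum_{n\geq1}\frac{\E e^{-4pn|J|}}n\leq4\zeta(p)\Gamma(p)p^{1-p}\,2^{-p}\leq\frac{\pi^2}3\,2^{-p},
\]
because $\zeta(p)$ and $\Gamma(p)p^{1-p}$ decrease for $p\geq2$. Finally, $2\pi+\pi^2/3<10$.
\end{proof}

\section{Piercing boxes}
\noindent In place of cutting one coordinate at a time, we pass to a subfamily that maximizes $\tau^*/\nu^p$. After a change of scale on each axis, all sides of a random member of this subfamily are $p$-thick, and Lemma~\ref{lem:interval} applies to all coordinates at once. We then integrate over $p$, as in Herbst's argument for concentration of measure.

\subsection{Bounding the fractional piercing number}

\begin{lemma}\label{lem:integral}
For every nonempty finite family $\cB$ of boxes in $\mathbb R^d$ and every $p>1$,
\[
\log\tau^*(\cB)\leq p\log\nu(\cB)+dp\int_p^\infty\frac{\kappa(q)}{q^2}\,dq.
\]
\end{lemma}
\begin{proof}
For $0\leq\gamma<1$, let $\Psi(\gamma)$ be the maximum of $\gamma\log\tau^*(\cG)-\log\nu(\cG)$ over nonempty $\cG\subseteq\cB$. This function is continuous and piecewise linear, and $\Psi(0)=0$. Where it is differentiable, its slope is $\log\tau^*(\cG)$ for a maximizing $\cG$. We claim that a maximizer at $\gamma=1/q$ satisfies
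\begin{equation}\label{eq:slope}
\log\tau^*(\cG)\leq d\kappa(q).
\end{equation}
Integrating then gives $\Psi(1/p)\leq d\int_p^\infty\kappa(q)q^{-2}\,dq$, which implies the lemma.

Let $B=B_1\times\dots\times B_d$ be a random member of $\cG$, drawn proportionally to an optimal fractional packing. Every point lies in $B$ with probability at most $1/\tau^*(\cG)$. By the choice of $\cG$, every $\cH\subseteq\cG$ satisfies
\begin{equation}\label{eq:extremal}
\Pr(B\in\cH)\leq\frac{\tau^*(\cH)}{\tau^*(\cG)}\leq\Big(\frac{\nu(\cH)}{\nu(\cG)}\Big)^q.
\end{equation}
Fix a coordinate $i$. Let $\cG[I]$ consist of the members of $\cG$ whose $i$-th side lies in $I$, and put $\phi(x)=\nu(\cG[(-\infty,x]])/\nu(\cG)$. This is a right-continuous step function increasing from $0$ to $1$. Packings of $\cG[(-\infty,x)]$ and $\cG[[x,y]]$ can be combined, so
\begin{equation}\label{eq:superadd}
\nu(\cG[[x,y]])/\nu(\cG)\leq\phi(y)-\phi(x-).
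\end{equation}
If $B_i=[x,y]$, set $J_i=(\phi(x-),\phi(y)]$, which is nonempty by \eqref{eq:superadd}. Given $[u,v]\subseteq[0,1]$, consider the boxes with $J_i\subseteq[u,v]$, if there are any. The smallest interval $[x,y]$ containing their $i$-th sides has $\phi(x-)\geq u$ and $\phi(y)\leq v$. By \eqref{eq:extremal} and \eqref{eq:superadd}, these boxes have probability at most $(v-u)^q$. Thus $J_i$ is $q$-thick.

For $u\in(0,1]$, let $\xi_i(u)=\min\{x:\phi(x)\geq u\}$. Then $\xi_i(u)\in B_i$ exactly when $u\in J_i$. Let $\lambda$ be the measure of Lemma~\ref{lem:interval} for $q$. Integrate $\Pr\big((\xi_1(u_1),\dots,\xi_d(u_d))\in B\big)$ against $\lambda^{\otimes d}$ and apply Jensen's inequality. This yields
\[
\frac1{\tau^*(\cG)}\geq\E\prod_{i=1}^d\lambda(J_i)\geq\exp\Big(\sum_{i=1}^d\E\log\lambda(J_i)\Big)\geq e^{-d\kappa(q)},
\]
which is \eqref{eq:slope}.
\end{proof}

\subsection{The upper bound and explicit estimates}

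\begin{corollary}\label{cor:explicit}
Let $\cB$ be a finite family of boxes in $\mathbb R^d$ with $\nu(\cB)\leq\nu$, and put $y=d/L$.
\begin{enumerate}
\item[(a)] If $y>1$, then $\tau^*(\cB)\leq(74y/\log y)^L$.
\item[(b)] If $y\leq1$, then $\tau^*(\cB)\leq\nu^{2.858}$, and hence $\tau(\cB)=O(\nu^{2.86})$.
\item[(c)] As $y\to0$, we have $\tau^*(\cB)\leq\nu\big((\sqrt e+o(1))(\log\nu)/d\big)^d$.
\end{enumerate}
\end{corollary}
For comparison, $\overline K$ has the form in (c) with $e/\log2\approx3.92$ in place of $\sqrt e\approx1.65$.
\begin{proof}
For (a), define $p$ by $2^p=10y/\log y\geq\max\{4,\sqrt y\}$. Using $\kappa\leq\kappa_3$, the last term in Lemma~\ref{lem:integral} is at most $10d2^{-p}/(p\log2)\leq2L$. So $\tau^*(\cB)\leq(e^22^p)^L$.

Using $\kappa\leq\kappa_2$ gives
\[
\log\tau^*(\cB)\leq p\log\nu+d\Big(p\log\frac p{p-1}-1+\frac1{2p}\Big).
\]
For (b), take $p=12/7$ and apply Theorem~\ref{thm:net}. For (c), take $p=1+d/\log\nu$.
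\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\nu(\cB)\leq\nu$ and $y=d/L$. Since $\log\overline K=O(d+L)$, Theorem~\ref{thm:net} and \eqref{eq:Kbar} reduce the task to showing $\tau^*(\cB)\leq\overline K(1+c\Lambda)^{-\min\{d,L\}}$.

If $y\geq e^{100}$, then Corollary~\ref{cor:explicit}(a) and $\overline K\geq(2y)^L$ give
\[
\tau^*(\cB)\leq\overline K(37/\log y)^L\leq\overline K(1+\Lambda/100)^{-L}.
\]
If $y<e^{100}$, take $p=1+\log_2(1+y)<150$. The derivative of $q^{-1}\log(1-2^{1-q})$ is $\kappa_1(q)/q^2$, so
\[
p\log\nu+dp\int_p^\infty\frac{\kappa_1(q)}{q^2}\,dq=p\log\nu-d\log(1-2^{1-p})=\log\overline K.
\]
We have $\kappa\leq\kappa_1$ everywhere, and $\kappa(q)\leq10\cdot2^{-q}\leq\kappa_1(q)-2^{-q}$ for $q\geq150$. Lemma~\ref{lem:integral} therefore gives $\tau^*(\cB)\leq\overline Ke^{-c_0d}$ with $c_0=\int_{150}^\infty2^{-q}q^{-2}\,dq>0$. This suffices, because $\Lambda$ is bounded in the present case.
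\end{proof}

\section{Piercing dyadic boxes}
\noindent This section gives the lower bound when $d/L$ is bounded.

\begin{theorem}\label{thm:dyadic}
There is a constant $c>0$ such that $f(\nu,d)\geq c^dK(\nu,d)$ for all $\nu,d\geq2$.
\end{theorem}

As in Tomon's construction~\cite{Tom}, we use a random family of boxes of equal volume. We sample at many scales, and we control packings by a positive semidefinite certificate in the spirit of Lov\'asz~\cite{Lov}.

A \emph{dyadic box of shape} $t\in\mathbb Z_{\geq0}^d$ is a set $\prod_i[u_i2^{-t_i},(u_i+1)2^{-t_i})\subseteq[0,1)^d$ with integers $u_i$. Finitely many such sets can be shrunk slightly to closed boxes with the same intersection pattern. Shapes are compared coordinatewise. Put
\[
|t|=\sum_it_i,\qquad S_k=\{t:|t|=k\},\qquad s_k=|S_k|=\binom{k+d-1}{d-1},\qquad D(a,b)=\sum_i\max\{a_i-b_i,0\}.
\]
A \emph{$k$-family} is a set $\cB$ of dyadic boxes with shapes in $S_k$. We write $\vol(\cB)=2^{-k}|\cB|$, and $\dep(x)$ for the number of members containing $x$.

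Let $V_k\subset L^2([0,1)^d)$ be the space of real functions that are constant on the dyadic cubes of side $2^{-k}$. We use its product Haar basis. In one variable, the constant function has \emph{degree} $0$, and a Haar function with support of length $2^{1-j}$ has degree $j$. A product thus has a degree $b\in\{0,\dots,k\}^d$. The indicator of a box of shape $t$ involves only degrees $b\leq t$.

For a packing $\cI$ in a $k$-family, let $P_\cI$ be the orthogonal projection of $V_k$ onto the span of the indicators of its members. A random $k$-family $\cB$ is \emph{$\alpha$-dominated} if there is a random positive semidefinite operator $M$ on $V_k$, defined on the same finite probability space, such that
\[
P_\cI\preceq M\ \text{ for every packing }\cI\subseteq\cB,\qquad\text{and}\qquad\E M\preceq\alpha\,\Id.
\]
Since $\vol(\cI)=\langle1,P_\cI1\rangle$, such a family satisfies $\E\nu(\cB)\leq\alpha2^k$.

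\subsection{Bounding the packing number of a union}
\noindent Families with well-separated shapes can be superimposed at almost no cost in $\alpha$.

\begin{lemma}\label{lem:union}
Let $k,w\geq1$ be integers and $0<\alpha,\varepsilon\leq1$, and suppose that $\rho:=s_w2^{-w}\leq\varepsilon^4\alpha^2/(36dk)$. Let $A$ be a set of shapes $a$ with $|a|\leq k$. For $a\in A$, let $\cB_a$ be an $\alpha$-dominated random $(k-|a|)$-family, and let $T_a\subseteq\{t\in S_k:t\geq a\}$. Assume that
\begin{equation}\label{eq:separated}
D(a,t')\geq w\qquad\text{for all distinct }a,a'\in A\text{ and all }t'\in T_{a'}.
\end{equation}
For each $a\in A$ and each dyadic box $Q$ of shape $a$, rescale an independent copy of $\cB_a$ into $Q$, and keep its members with shapes in $T_a$. The resulting random $k$-family is $(1+\varepsilon)^4\alpha$-dominated.
\end{lemma}
\begin{proof}
Put $\beta=(1+\varepsilon)\alpha$, and let $R_Q$ be multiplication by the indicator of $Q$. Rescale the operator of the copy in $Q$ and extend it by zero to an operator $M$ on $V_k$. Then $M=R_QMR_Q$ and $\E M\preceq\alpha R_Q$. Let
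\[
M'=(1+1/\varepsilon)\big(\Id-(\Id+\varepsilon M)^{-1}\big)\preceq(1+\varepsilon)M.
\]
Inversion reverses the order of positive definite operators, so every projection $P\preceq M$ also satisfies $P\preceq M'$. Hence $M_Q=M'+\beta R_Q-\E M'$ dominates the projections of all packings of this copy, and
\[
\E M_Q=\beta R_Q,\qquad\|M_Q\|\leq4/\varepsilon.
\]
Let $M_a$ be the sum of $M_Q$ over the boxes $Q$ of shape $a$, so that $\E M_a=\beta\,\Id$.

Let $O_a$ be the projection onto the degrees $b$ with $D(a,b)\geq w$. We claim that
\begin{equation}\label{eq:leverage}
\|O_aR_Q\|^2\leq\rho\qquad\text{for every $Q$ of shape $a$.}
\end{equation}
For $v\in S_w$ with $v\leq a$, let $E_v$ project onto the degrees $b$ with $b_i\leq a_i-v_i$ whenever $v_i>0$. Then $O_a\preceq\sum_vE_v$. The operator $E_v$ averages each variable with $v_i>0$ over dyadic intervals of length $2^{v_i-a_i}$. A function $g$ supported on $Q$ is nonzero on at most a $2^{-w}$ fraction of each averaging set. So $\|E_vg\|^2\leq2^{-w}\|g\|^2$ by Cauchy--Schwarz, and \eqref{eq:leverage} follows.

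Call the outcome \emph{good} if $\|O_aM_aO_a\|\leq(1+\varepsilon)\beta$ for all $a\in A$. Apply Theorem~\ref{thm:chernoff} to the operators $O_aM_QO_a$, which have norm at most $4\rho/\varepsilon$. Both $|A|$ and $\dim V_k$ are at most $2^{dk}$, so the outcome fails to be good with probability at most
\[
4^{dk}\exp\big(-\varepsilon^3\beta/(12\rho)\big)\leq4^{dk}\exp\big(-3dk/(\varepsilon\alpha)\big)\leq\varepsilon\alpha.
\]

Let $H_a$ be the set of degrees $b$ such that $D(a,b)<w$ and $b\leq t$ for some $t\in T_a$. By \eqref{eq:separated}, no degree below a member of $T_{a'}$ lies in $H_a$ when $a'\neq a$. In particular, the sets $H_a$ are disjoint. For $g\in V_k$, write $g=g_*+\sum_ag_a$, where $g_a$ is the part with degrees in $H_a$. We claim that in a good outcome every packing $\cI$ satisfies
\begin{equation}\label{eq:form}
\|P_\cI g\|^2\leq(1+2\varepsilon)\beta\|g_*\|^2+\sum_{a\in A}\Big(\langle g_a,M_ag_a\rangle+\frac{\|O_aM_ag_a\|^2}{\varepsilon\beta}\Big).
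\end{equation}
Let $P_a$ be the projection for the members of $\cI$ with shapes in $T_a$. Then $P_a\preceq M_a$, and the functions $f_a=P_ag$ are pairwise orthogonal with sum $P_\cI g$. Put $h_a=O_af_a$. All degrees of $f_a-h_a$ lie in $H_a$, and all degrees of $h_a$ lie outside $\bigcup_{a'}H_{a'}$. Hence $\langle h_a,h_{a'}\rangle=\langle f_a,f_{a'}\rangle=0$ for $a\neq a'$. If $u_a$ is the projection of $g$ onto the span of $h_a$, then $\sum_a\|u_a\|^2\leq\|g_*\|^2$ by Bessel's inequality. Moreover,
\[
\|f_a\|^2=\langle f_a,g\rangle=\langle f_a,u_a+g_a\rangle\leq\|f_a\|\,\|P_a(u_a+g_a)\|.
\]
Since $u_a=O_au_a$, it follows that
\[
\|f_a\|^2\leq\langle u_a+g_a,M_a(u_a+g_a)\rangle\leq(1+\varepsilon)\beta\|u_a\|^2+2\|u_a\|\,\|O_aM_ag_a\|+\langle g_a,M_ag_a\rangle.
\]
Bound the middle term by $\varepsilon\beta\|u_a\|^2+\|O_aM_ag_a\|^2/(\varepsilon\beta)$ and sum over $a$ to obtain \eqref{eq:form}.

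The required operator is the one whose quadratic form is the right side of \eqref{eq:form}, with $\|g\|^2$ added when the outcome is not good. For fixed $a$ and $g$, the vectors $O_aM_Qg_a$ are independent, and their sum has mean $\beta O_ag_a=0$. By \eqref{eq:leverage},
\[
\E\|O_aM_ag_a\|^2\leq\sum_Q\E\|O_aM_Qg_a\|^2\leq\frac{4\rho}\varepsilon\sum_Q\E\langle g_a,M_Qg_a\rangle=\frac{4\rho\beta}\varepsilon\|g_a\|^2\leq\varepsilon^2\beta^2\|g_a\|^2.
\]
The form therefore has expectation at most $\big((1+2\varepsilon)\beta+\varepsilon\alpha\big)\|g\|^2\leq(1+\varepsilon)^4\alpha\|g\|^2$.
\end{proof}

\subsection{The recursive construction}
\noindent We fill the simplex $S_k$ with separated smaller simplices of many sizes, and repeat inside each of them.

\begin{lemma}\label{lem:recursion}
There is a constant $c_1>0$ with the following property. For all $d\geq2$ and $k\geq1$, there are a number $\alpha_k$ with $\max\{1,k/d\}^{-4d}\leq\alpha_k\leq1$ and an $\alpha_k$-dominated random $k$-family $\cB_k$ such that
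\[
\E2^{\dep(x)}\leq2\ \text{ for every }x,\qquad\text{and}\qquad\sigma_k:=\frac{\E\vol(\cB_k)}{\alpha_ks_k}\geq c_1^d.
\]
\end{lemma}
\begin{proof}
Put $N=k/d$, and let $N_0$ be a large absolute constant. If $N\leq N_0$, take all boxes of one shape and $\alpha_k=1$. Then $\sigma_k=1/s_k\geq2^{-(N_0+1)d}$. For $N>N_0$ we use induction on $k$, with
\[
\alpha=N^{-4d},\quad\varepsilon=1/N,\quad w=\lceil30d\log_2N\rceil,\quad q=\lfloor(\log N)^{1/4}\rfloor,\quad r_j=wq^{2j}\quad(0\leq j\leq q^2).
\]
As $N_0$ is large, every $r_j$ is at most $d\sqrt N$. Also $s_w2^{-w/2}\leq(1-2^{-1/2})^{-d}\leq4^d$. Thus $s_w2^{-w}\leq4^dN^{-15d}$, and the numerical hypothesis of Lemma~\ref{lem:union} holds.

For $1\leq j\leq q^2$, say that the members of $S_{k-r_j}$ have \emph{rank} $j$. A shape $a$ of rank $j$ is \emph{near} $t\in S_k$ if $D(a,t)\leq2r_{j-1}$. Write $r=r_j$ and $u=2r_{j-1}$. Counting by the number $i$ of negative entries of $t-a$, the number of shapes of rank $j$ near a given $t$ is at most
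\[
\sum_{i=0}^{d-1}\binom di\binom ui\binom{r+u+d-i-1}{d-i-1}\leq s_{r+u}\sum_{i\geq0}\frac{(d^2u/r)^i}{i!^2}\leq s_re^{du/r+2d\sqrt{u/r}}\leq s_{r_j}e^{4d/q}=:n_j.
\]

Mark the shapes independently, those of rank $j$ with probability $1/(qn_j)$. For a marked $a$, let $T_a$ consist of the $t\in S_k$ such that $t\geq a$ and no other marked shape of equal or higher rank is near $t$. Let $A$ be the set of marked $a$ with $T_a\neq\varnothing$.

To check \eqref{eq:separated}, let distinct $a,a'\in A$ have ranks $j,j'$, and let $t'\in T_{a'}$. If $j\geq j'$, then $D(a,t')>2r_{j-1}\geq w$ by definition. If $j<j'$, choose $t\in T_a$. Since $a'\leq t'$ and $a\leq t$,
\[
2r_{j'-1}<D(a',t)\leq D(t',a)=D(a,t')+r_j,
\]
and again $D(a,t')>r_{j'-1}\geq w$.

For $a\in A$ of rank $j$, let $\cB_a$ be $\cB_{r_j}$ with probability $\alpha/\alpha_{r_j}\leq N^{-2d}$, and empty otherwise. This family is $\alpha$-dominated, using the zero operator in the second case. Let $\cB_k$ be the family of Lemma~\ref{lem:union}, and put $\alpha_k=(1+\varepsilon)^4\alpha$. Then $\cB_k$ is $\alpha_k$-dominated given the marks, and hence also unconditionally. A point lies in just one dyadic box of each shape, and $|A|\leq\binom{k+d}d\leq N^{2d}/2$. By independence, $\E2^{\dep(x)}\leq(1+N^{-2d})^{N^{2d}/2}\leq2$.

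It remains to estimate $\sigma_k$. Let $a$ have rank $j$, and let $t\in S_k$ with $t\geq a$. The probability that $a$ is marked and $t\in T_a$ is at least $(1-1/q)^{q^2-j+1}/(qn_j)$. Using $s_{k-r_j}\geq(1-N^{-1/2})^ds_k$, we get
\[
\E\vol(\cB_k)\geq\sum_{j=1}^{q^2}s_{k-r_j}\frac{(1-1/q)^{q^2-j+1}}{qn_j}\,\alpha\sigma_{r_j}s_{r_j}\geq\alpha s_k(1-N^{-1/2})^de^{-4d/q}(1-1/q)^2\min_{j\geq1}\sigma_{r_j}.
\]
Hence $\sigma_k\geq e^{-7d/q}\min_{j\geq1}\sigma_{r_j}$. Passing from $k$ to $r_j$ at least halves $\log N$. Along any branch of the recursion, the values of $1/q$ therefore sum to at most $\sum_{i\geq0}2(2^i\log N_0)^{-1/4}\leq1$. So we may take $c_1=e^{-7}2^{-N_0-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dyadic}]
Let $k=\lfloor L\rfloor$. A union bound over the $2^{dk}$ cubes of side $2^{-k}$ shows that $\cB_k$ has a point of depth greater than $h$ with probability at most $2^{dk+1-h}$. Since $\alpha_k\geq e^{-4k}$, this probability is at most $c_1^d\alpha_k/2$ for some $h=O(dk)$. We always have $\vol(\cB_k)\leq s_k$, so the outcomes of depth at most $h$ contribute at least $c_1^d\alpha_ks_k/2$ to $\E\vol(\cB_k)$. Consequently,
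\[
\E\tau(\cB_k)\geq\frac{c_1^ds_k}{2h}\,\alpha_k2^k\geq\frac{c_1^ds_k}{2h}\,\E\nu(\cB_k).
\]
Some nonempty outcome $\cB$ thus has $\tau(\cB)/\nu(\cB)\geq c_1^ds_k/(2h)$, and $\nu(\cB)\leq2^k\leq\nu$. Take $\lfloor\nu/\nu(\cB)\rfloor$ disjoint translates of $\cB$. As $s_k\geq\frac kd\binom{k+d-2}{d-2}$, we obtain $f(\nu,d)=\Omega(c_1^dd^{-2}K(\nu,d))$.
\end{proof}

\section{Piercing faces of a cube}
\noindent When $d/L$ is large we use random faces of a cube. Related models of random subcubes were studied in \cite{FM}. Let $\ell\geq1$ and $s\geq s_0$ be integers, where $s_0$ is a large absolute constant, and put
\[
k=\ell\lceil\log_2s\rceil,\qquad n=2^\ell,\qquad\delta=(s/12)^{-\ell},\qquad h=\max\{0,\ell-\lceil20\log_2k\rceil\}.
\]
A \emph{letter} is a pair $(c,b)\in[s]\times\{0,1\}$, and $c$ is its \emph{column}. A \emph{word} is a sequence of $k$ letters. We identify it with the face of $[0,1]^{[k]\times[s]}$ on which $x_{i,c}=b$ whenever the $i$-th letter is $(c,b)$. Two words are disjoint exactly when, at some position, they have different letters with the same column. A \emph{partial word} prescribes letters at some of the positions, and it also defines a face. A \emph{pattern} is a partial word with exactly $h$ letters. The \emph{density} of a set $U$ of words is $|U|/(2s)^k$.

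\begin{theorem}\label{thm:words}
There is a constant $C\geq1$ such that $n$ independent uniformly random words are pairwise disjoint with probability at most $(C^\ell s^{C-\ell})^n$.
\end{theorem}

\subsection{Containers for packings}

\begin{lemma}\label{lem:dichotomy}
Let $U$ be a set of words of density at least $\delta$. Then some member of $U$ meets at least $k^3|U|/n$ members of $U$, or some pattern is extended by at least $2^{-17\ell}|U|$ members of $U$.
\end{lemma}
\begin{proof}
We may assume $h>0$. Draw $B\in U$ uniformly, and then a uniform vertex $x$ of $B$. Given $x$, the word $B$ is uniform on $U_x=\{B\in U:x\in B\}$. Draw $B',B''$ independently and uniformly from $U_x$. Let $A$ count the positions where all three words agree, let $A'$ count those where exactly two agree, and put $Z=A+\frac23A'$. We first show that $\E Z\leq\ell$.

Let $\mu$ be a distribution on $[s]$ with entropy $H(\mu)$. Then $\log s-H(\mu)=\sum_c\psi(\mu_c)$, where $\psi(t)=t\log(st/e)+1/s\geq0$. For $s^{-1/2}\leq t\leq1$ we have $\log(st/e)\geq(2t-t^2)\log(s/11)$, as is seen by treating $t\geq1/4$ and $t<1/4$ separately. Hence
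\begin{equation}\label{eq:entropy}
\sum_c(2\mu_c^2-\mu_c^3)\leq\frac{\log s-H(\mu)}{\log(s/11)}+\frac2{\sqrt s}.
\end{equation}
Given $x$, the $i$-th letter of $B$ is determined by its column. If $\mu$ is the distribution of that column, the left side of \eqref{eq:entropy} is the expected contribution of position $i$ to $Z$. Moreover,
\[
H(B\mid x)=H(B)+H(x\mid B)-H(x)\geq\log|U|-k\log2\geq k\log s+\log\delta.
\]
By subadditivity of entropy, $\E Z\leq\ell\log(s/12)/\log(s/11)+2k/\sqrt s\leq\ell$ for large $s_0$.

A vertex $x$ is drawn with probability $2^{-ks}F(x)$, where $F(x)=2^k|U_x|/|U|$. So $F(x)<1/(4\ell)$ with probability at most $1/(4\ell)$. By Markov's inequality, $Z<\ell+1$ with probability at least $1/(2\ell)$. Three words with a common vertex meet in a face of codimension $3k-2A-A'$. The probability that a given triple is drawn and $F(x)\geq1/(4\ell)$ is therefore at most $|U|^{-3}(4\ell)^22^{2A+A'}$. Since $2A+A'=(3Z+A)/2$, we obtain
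\[
\sum2^{(3Z+A)/2}\geq|U|^3/(4\ell)^3,
\]
where the sum is over ordered triples from $U$ that have a common vertex and $Z<\ell+1$.

Suppose that the triples with $A<h$ contribute at least half of the sum. Each of their terms is at most $2n^2k^{-10}$, so there are at least $|U|^3k^{10}/(256\ell^3n^2)\geq|U|^3k^6/n^2$ of them. This gives the first alternative.

Otherwise, as each term is at most $4n^2$, at least $|U|^3/(512\ell^3n^2)$ of the triples have $A\geq h$. Fix a pair $B,B'$ that begins at least $|U|/(512\ell^3n^2)$ of them. These two words agree in at most $\frac32(\ell+1)\leq3\ell$ positions, and each third word agrees with both in $h$ of those positions. Some pattern is thus extended by at least $2^{-3\ell}|U|/(512\ell^3n^2)\geq2^{-17\ell}|U|$ words.
\end{proof}

The next lemma uses the algorithm of Kleitman and Winston~\cite{KW}, with an additional step for patterns.

\begin{lemma}\label{lem:containers}
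There is a collection of at most $64^n$ pairs $(U,\cQ)$, where $U$ is a set of words of density less than $\delta$ and $\cQ$ is a set of at most $2k\cdot2^{17\ell}$ patterns, with the following property. For every packing $\cI$ of words there is a pair such that all but at most $2n/k^2$ members of $\cI$ lie in $U$ or extend a pattern in $\cQ$.
\end{lemma}
\begin{proof}
Fix orders on the words and on the patterns. Start with the set $U$ of all words and with $S=\cQ=\varnothing$. Repeat the following while $U$ has density at least $\delta$.
\begin{itemize}
\item If some $B\in U$ meets at least $k^3|U|/n$ members of $U$, take the first such $B$. If $B\in\cI$, add it to $S$ and delete from $U$ all words meeting it. If $B\notin\cI$, delete only $B$.
\item Otherwise, add to $\cQ$ the first pattern given by Lemma~\ref{lem:dichotomy}, and delete its extensions from $U$.
\end{itemize}
At the end, every member of $\cI\setminus S$ lies in $U$ or extends a pattern in $\cQ$. Since $\delta\geq e^{-k}$, for any $\eta>0$ at most $2k/\eta$ steps delete at least an $\eta$ fraction of the current set. Hence $|S|\leq2n/k^2$ and $|\cQ|\leq2k\cdot2^{17\ell}$. The whole run is determined by $S$. As $(2s)^k+1\leq2^{3k^2}$, there are at most $2^{6n}$ possibilities for $S$.
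\end{proof}

\subsection{Counting coincidences}
\noindent We now show that pairwise disjoint extensions of given patterns must repeat many columns. The proof adapts Hansel's volume argument for coverings by complete bipartite graphs~\cite{Han}. In an extension of a pattern, the letters outside the pattern are called \emph{free}.

\begin{lemma}\label{lem:coincidences}
There is a constant $C_0$ with the following property. For any patterns $Q_1,\dots,Q_m$ with $m\leq n$, there is a graph on $[m]$ of maximum degree at most $\Delta=8k^{43}$ such that the following holds. Whenever $B_1,\dots,B_m$ are pairwise disjoint words with $B_v$ extending $Q_v$, there is an order on $[m]$ for which at least $(\ell-h)m-C_0n$ free letters are repeats. Here a letter of $B_v$ is a \emph{repeat} if the word of an earlier neighbour of $v$ has the same column at that position.
\end{lemma}
\begin{proof}
Fix a multiset $X$ of $k^3n$ vertices of the cube such that every partial word with $j\leq\ell$ letters contains between $2^{-j-1}|X|$ and $2^{-j+1}|X|$ of them. A random choice works, since Chernoff's bound shows that it fails with probability at most $(2s+1)^k\cdot2e^{-k^3/8}<1$.

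Put $g=2^{\ell-h}\leq2k^{20}$. For each $x\in X$, divide $\{v:x\in Q_v\}$ into as few \emph{groups} of size at most $g$ as possible. The total number of groups is at most $|X|+m2^{1-h}|X|/g\leq3|X|$. Join two indices if they share a group. The degrees are at most $2^{1-h}|X|g=2k^3g^2\leq\Delta$.

Now let the words $B_v$ be given. The \emph{multiplicity} of a free letter of $B_v$ is the number of indices, among $v$ and its neighbours, whose words have the same column at that position. List the free letters of $B_v$ of multiplicity at least $2$ so that their multiplicities satisfy $\mu_1\leq\mu_2\leq\cdots$. In a uniformly random order on $[m]$, the expected number of free repeats in $B_v$ is $w_v=\sum_i(1-1/\mu_i)$. Let $a_v$ be the largest $a$ with $\mu_a\leq a^2$, or $0$ if there is none. Let $b_v$ be the number of letters in the list after the first $a_v$. Then
\[
w_v\geq a_v/2+b_v-\sum_{i\geq1}i^{-2}\geq a_v/2+b_v-2.
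\]
Let $B_v^*$ be the partial word consisting of $Q_v$ and these last $b_v$ letters.

Fix $a\geq0$ and a group formed at $x$. Consider the indices $v$ in this group with $a_v=a$ and $x\in B_v^*$. The words of any two of them have opposite letters at some position, and one of these letters disagrees with $x$. That letter must be among the first $a$ in the list of its word, so it has multiplicity at most $a^2$. Charge the pair to that word. Each word is charged at most $a^3$ times, so there are at most $2a^3+1$ such indices.

If $h+b_v\leq\ell$, then $B_v^*$ contains at least $2^{-h-b_v-1}|X|$ points of $X$. Summing over the groups, the indices with $a_v=a$ and $h+b_v\leq\ell$ therefore satisfy $\sum2^{-h-b_v}\leq6(2a^3+1)$. The indices with $h+b_v>\ell$ together satisfy $\sum2^{-h-b_v}\leq1$. Thus
\[
\sum_v2^{-h-w_v}\leq4+24\sum_{a\geq0}(2a^3+1)2^{-a/2}=:C_0.
\]
Since $z\leq2^z$ for all real $z$, we get $\sum_v(\ell-h-w_v)\leq C_0n$. Some order has at least $\sum_vw_v$ free repeats, which proves the lemma.
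\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:words}]
If the $n$ random words are pairwise disjoint, then Lemmas~\ref{lem:containers} and~\ref{lem:coincidences} supply the following data:
\begin{itemize}
\item a pair $(U,\cQ)$;
\item a set of $m'$ indices whose words lie in $U$, and a disjoint set of $m$ indices, each with a pattern from $\cQ$ that its word extends, where $m+m'\geq n-2n/k^2$;
\item an order on these $m$ indices with at least $T=\max\{0,(\ell-h)m-C_0n\}$ free repeats.
\end{itemize}
There are at most $64^n(2k\cdot2^{17\ell}+2)^nn!\leq(2^{O(\ell)}k)^n$ choices of data. Fix one; this also fixes the graph. The conditions in the second item hold with probability at most $\delta^{m'}s^{-hm}$. Given them, the free letters are independent and uniform. Expose them word by word in the chosen order. Whatever has been exposed before, each is a repeat with probability at most $\Delta/s$. If $\theta=s/(k\Delta)\geq1$, the number $R$ of free repeats satisfies $\E\theta^R\leq(1+1/k)^{kn}\leq e^n$. Hence $\Pr(R\geq T)\leq e^n(k\Delta/s)^T$, and this bound is trivial if $\theta<1$.

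We have $T=O(n\log k)$, $hm+T\geq\ell m-C_0n$ and $\ell(m+m')\geq(\ell-1)n$. The total probability is therefore at most
\[
\big(2^{O(\ell)}k^{O(\log k)}s^{C_0+1-\ell}\big)^n.
\]
The theorem follows because $(\log k)^2=O(\ell+\log s)$.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $y=d/L$, and let $y_1$ be a large constant. If $y\leq y_1$, then $d\leq y_1\min\{d,L\}$, and the result follows from Theorem~\ref{thm:dyadic}.

Otherwise take $\ell=\lfloor L\rfloor$ and $s=\lfloor y/(2\log_2y)\rfloor$. Then $s\geq\max\{s_0,y/(6\Lambda)\}$ and $ks\leq d$. With $C$ from Theorem~\ref{thm:words}, draw $N=\lfloor\frac12C^{-\ell}s^{\ell-C}\rfloor\leq2^k$ independent uniformly random words. The probability that some $n$ of them are pairwise disjoint is at most $2^{-n}\leq1/4$. The number $Y$ of drawn words containing a given vertex satisfies $\E2^Y=(1+2^{-k})^N\leq e$. So with probability at least $1-e/8$, no vertex lies in $ks+3$ of them.

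Fix an outcome with both properties. Faces with a common point have a common vertex, so $f(\nu,d)\geq\max\{1,N/(d+3)\}$. This gives $f(\nu,d)\geq d^{-O(1)}(cy/\Lambda)^L$ for a constant $c>0$. Finally, $K(\nu,d)\leq\overline K\leq(4ey)^L$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Put $m=\min\{d,L\}$. For $d\leq\nu$ we have $d\leq2^m$, so the factor $d^{-C}$ in Theorem~\ref{thm:lower} changes the base only by a constant factor.

Now let $c,C$ be the constants of Theorem~\ref{thm:upper}. The ratio $(1+c\Lambda)/(1+c\Lambda/2)$ exceeds a constant greater than $1$. It is therefore at least $(dL)^{C/m}$ when $C'\log\log\nu\leq d\leq L^2$, provided that $C'$ and $\nu$ are large. When $L^2\leq d\leq\nu$, we have $(dL)^{C/m}\leq4^C$ while $\Lambda$ tends to infinity with $\nu$, so the factor is again absorbed by decreasing $c$. The last assertion follows from \eqref{eq:Kbar}, which gives $K(\nu,d)^{1/L}=\Theta(d/L)$ for $L\leq d\leq\nu$.
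\end{proof}

\section{Remark}
\noindent We have not determined the constant in the base. For $d=\lfloor\log_2\nu\rfloor$, Corollary~\ref{cor:explicit} gives $f(\nu,d)=O(\nu^{2.86})$. Theorem~\ref{thm:dyadic}, applied in a dimension that is a small constant multiple of $d$, gives $f(\nu,d)\geq\nu^{1+c}$ for some $c>0$ and all large $\nu$.

\begin{question}
For fixed $y>0$, does $\log f(\nu,\lfloor y\log_2\nu\rfloor)/\log\nu$ converge as $\nu\to\infty$, and what is its limit?
\end{question}

The polynomial factor in Theorem~\ref{thm:upper} outweighs the gain when $d$ is fixed and $\nu\to\infty$. In that regime we know only that $\limsup_\nu f(\nu,d)/K(\nu,d)$ lies between $c^d$ and an absolute constant, and we do not know whether it decays exponentially in $d$.

\section*{Use of Generative-AI tools declaration}
\noindent The proofs and the text of this paper were produced by an AI system.

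\end{document}
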